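# A short proof of the Kullback–Leibler property of kernel mixture priors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu and Ghosal proved the Kullback–Leibler property of location-scale mixture priors under nine conditions. We give a short proof that needs no truncation of the true density, no equicontinuity, and no local lower envelope for either the density or the kernel. Besides the support condition on the prior, it uses only that the kernel is continuous and that each single component is at finite divergence from the true density. The same argument applies to general kernels.

## 1. The theorem

Let $f$ be the true density, let $X\sim f$, and write $D(f\|g)=E\log\{f(X)/g(X)\}$. A prior on densities has the *KL property* at $f$ if it gives positive mass to $\{g:D(f\|g)<\varepsilon\}$ for every $\varepsilon>0$. By Schwartz's theorem [7], this implies weak posterior consistency.

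For a probability density $\chi$ on $\mathbb R^d$, put
$$\chi_{a,h}(x)=h^{-d}\chi\big((x-a)/h\big),\qquad \chi_h=\chi_{0,h}.$$
A prior $\Pi$ on mixing distributions has *full support* if it charges every nonempty weakly open set. There are two mixture priors to consider.

* **Type I.** The density is $f_P=\int\chi_{a,h}\,dP(a,h)$ with $P\sim\Pi$, where $\Pi$ has full support in the probability measures on $\mathbb R^d\times(0,\infty)$.
* **Type II.** The density is $f_{P,h}=\int\chi_{a,h}\,dP(a)$ with $(P,h)\sim\Pi\times\mu$, where $\Pi$ has full support in the probability measures on $\mathbb R^d$, and $\mu((0,s))>0$ for all $s>0$.

The condition on $\mu$ is implicit in [9], whose proof uses scales in the support of $\mu$ that tend to zero. It cannot be omitted, since mixtures with $h\ge s$ are bounded by $s^{-d}\sup\chi$.

### Previous results

The main theorem of Wu and Ghosal [9, Theorem 2] gives the KL property for Type I. Its companion [9, Theorem 3] gives it for Type II. Both assume the following.

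* **B1.** $\chi$ is bounded, continuous and positive.
* **B2.** Outside some ball, $\chi(x)$ decreases as $x$ moves away from $0$.
* **B3.** $z\cdot\nabla\log\chi(z)<-1$ for large $|z|$.
* **B4.** $f$ is positive and bounded.
* **B5.** $E\log f(X)$ is finite.
* **B6.** $E\log\{f(X)/\inf_{|y-X|<\delta}f(y)\}<\infty$ for some $\delta>0$.
* **B7.** $E\log\chi(2X|X|^\eta)$ is finite for some $\eta>0$, and $E|\log\chi((X-a)/h)|<\infty$ for all $a,h$.
* **B8.** $\Pi$ has full support.
* **B9.** If $d\ge2$, then $\chi(z)=o(|z|^{-d})$ at infinity.

These theorems extend results of Ghosal, Ghosh and Ramamoorthi [2] and Tokdar [8] for the normal kernel. Canale and De Blasi [1] adapted the proof to general covariance matrices.

The simplest treatment I know is that of Ghosal and van der Vaart [3, Theorems 7.2 and 7.3]. It has four conditions: B1, finite entropy, and log-integrability of local infima of $f$ and of the kernel. (This summary of [3] is from memory, and no proof below depends on it.)

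Nguyen [5] recently studied KL approximation by finite Gaussian mixtures, without a prior. He showed that a finite second moment is necessary. He also showed that it is sufficient on several classes, including continuous positive $f$ with $E\log^+f(X)<\infty$.

### What is new

The main contribution is the proof in Section 2. It gives the following statement.

**Theorem A.** *Let $\chi$ be a continuous density on $\mathbb R^d$, and let $f$ be any density such that*
$$D(f\|\chi_{a,h})<\infty\qquad\text{for all }a\in\mathbb R^d,\ h>0.\tag{H}$$
*Then every Type I prior and every Type II prior has the KL property at $f$.*

This contains Theorems 2 and 3 of [9]. Indeed, B5 and the second half of B7 give (H), because
$$D(f\|\chi_{a,h})=E\log f(X)+d\log h-E\log\chi\big((X-a)/h\big).$$
Thus B2, B3, B4, B6, B9 and the first half of B7 can all be deleted.

For Type I it costs nothing to treat a general kernel. Let $\Theta$ be a Polish space. Let $k_\theta(x)$, $\theta\in\Theta$, be probability densities with respect to a $\sigma$-finite measure, jointly measurable and continuous in $\theta$ for each $x$. Write $f_P=\int k_\theta\,dP(\theta)$.

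**Theorem B.** *Suppose that $D(f\|k_\theta)<\infty$ for all $\theta$ in some nonempty open set, and that $f$ is an $L^1$ limit of mixtures $f_{P_j}$. If $P\sim\Pi$ and $\Pi$ has full support, then the law of $f_P$ has the KL property at $f$.*

The $L^1$ condition is necessary, by Pinsker's inequality.

## 2. The proof

Besides elementary integration theory, we use three textbook facts.

* *Baire's theorem.* If countably many closed sets cover a nonempty open subset of a Polish space, one of them has nonempty interior.
* *The portmanteau theorem.* The weak topology is metrizable, and $P_j\to P$ implies $\liminf\int u\,dP_j\ge\int u\,dP$ for every lower semicontinuous $u\ge0$.
* *Approximate identities.* For densities $f$ and $\chi$ on $\mathbb R^d$, we have $f*\chi_h\to f$ in $L^1$ as $h\to0$.

### 2.1 Notation and three inequalities

For a measurable function $g\ge0$, put
$$\ell(g)=\log^+\frac{f(X)}{g(X)}\in[0,\infty],\qquad L(g)=E\,\ell(g).$$
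Then $\ell$ is convex and nonincreasing in $g$, and $\ell(cg)\le\ell(g)+\log(1/c)$ for $0<c\le1$. If $g$ is a density, then $E\log^+\{g(X)/f(X)\}\le\int g=1$, so
$$D(f\|g)\le L(g)\le D(f\|g)+1.\tag{1}$$
We may therefore work with $L$ throughout.

Suppose $P(V)\ge c>0$. Then $f_P\ge c\int k_\theta\,P(d\theta\mid V)$, and Jensen's inequality gives
$$\ell(f_P)\le\log\frac1c+\int\ell(k_\theta)\,P(d\theta\mid V).\tag{2}$$

Suppose that densities $u_j$ converge to $f$ in $L^1$, that $L(w)<\infty$, and that $0<t<1$. Then $u_j(X)\to f(X)$ in probability. Dominated convergence, with dominating variable $\ell(w)$, gives
$$\lim_j L\big((1-t)u_j+w\big)=L\big((1-t)f+w\big)\le\log\frac1{1-t}.\tag{3}$$

### 2.2 One good mixture gives an open set of them

**Lemma.** *Suppose $L(k_\theta)<\infty$ on a nonempty open set $U\subset\Theta$. If $L(f_Q)<\varepsilon$ for some $Q$, then $L(f_P)<\varepsilon$ for all $P$ in some nonempty weakly open set.*

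*Proof.* Choose $\gamma>0$ with $L(f_Q)<\varepsilon-\gamma$. The sets
$$F_n=\{\theta:E(\ell(k_\theta)-n)^+\le\gamma\},\qquad n=1,2,\dots,$$
are closed by Fatou's lemma, and they cover $U$ by dominated convergence. By Baire's theorem, some $F_n$ contains a nonempty open set $V$.

Pick $v\in V$ and let $R=(1-t)Q+t\delta_v$. Since $f_R\ge(1-t)f_Q$, we can fix $t>0$ so small that $L(f_R)<\varepsilon-\gamma$. Put $N=n+\log(2/t)$ and
$$W=\big\{P:\ P(V)>t/2,\quad E\min(\ell(f_P),N)<\varepsilon-\gamma\big\}.$$
Then $R\in W$. By the portmanteau theorem, $P(V)$ and each $f_P(x)$ are lower semicontinuous in $P$. By Fatou's lemma for bounded variables, $E\min(\ell(f_P),N)$ is then upper semicontinuous in $P$. Hence $W$ is open.

For $P\in W$, inequality (2) and the inclusion $V\subset F_n$ give
$$E(\ell(f_P)-N)^+\le\int E(\ell(k_\theta)-n)^+\,P(d\theta\mid V)\le\gamma .$$
Since $\ell=\min(\ell,N)+(\ell-N)^+$, we conclude that $L(f_P)<\varepsilon$. ∎

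### 2.3 Proof of Theorem B, and of Theorem A for Type I

Given $\varepsilon>0$, fix $t\in(0,1)$ with $\log\frac1{1-t}<\varepsilon$, and fix $\theta$ with $L(k_\theta)<\infty$. Apply (3) with $u_j=f_{P_j}$ and $w=tk_\theta$. For large $j$, the measure $Q=(1-t)P_j+t\delta_\theta$ satisfies $L(f_Q)<\varepsilon$. By the Lemma and (1), $D(f\|f_P)<\varepsilon$ on a nonempty open set, which $\Pi$ charges. This proves Theorem B.

For Type I, take $k_{(a,h)}=\chi_{a,h}$. The densities $f*\chi_h=\int\chi_{a,h}f(a)\,da$ are mixtures and converge to $f$ in $L^1$, so Theorem B applies. ∎

This completes the proof of the main theorem of [9].

### 2.4 Proof of Theorem A for Type II

All components must now share one scale. We therefore replace the added atom by a density that smoothing cannot shrink by more than a constant factor.

Let $\lambda$ be the density proportional to $e^{-|x|}$, and put $g=\lambda*\chi=\int\chi_{a,1}\lambda(a)\,da$. By (H), the set $\{a:L(\chi_{a,1})\le m\}$ has positive measure for some $m$. So (2) gives $L(g)<\infty$.

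For $h\le1$ we have $\lambda(x-hz)\ge e^{-|z|}\lambda(x)$. Hence $\lambda*\chi_h\ge c\lambda$ with $c=\int e^{-|z|}\chi(z)\,dz>0$, and so $g*\chi_h\ge cg$.

Take $\varepsilon$ and $t$ as in Section 2.3, and let $Q$ have density $(1-t)f+tg$. For $h\le1$,
$$f_{Q,h}\ge(1-t)\,f*\chi_h+tcg.$$
By (3), there is $h_0>0$ such that $L(f_{Q,h})<\varepsilon$ for all $h<h_0$. For each such $h$, the Lemma with $\Theta=\mathbb R^d$ and $k_a=\chi_{a,h}$ gives
$$\Pi\{P:D(f\|f_{P,h})<\varepsilon\}>0.$$
The map $(P,h,x)\mapsto f_{P,h}(x)$ is lower semicontinuous, hence Borel, so Fubini's theorem applies. Integrating over $h\in(0,h_0)$, a set of positive $\mu$-measure, finishes the proof. ∎

## 3. Comparison with earlier proofs

Theorem 1 of [9] splits the divergence into three terms, and the work lies in bounding them. The table shows what replaces each part of that work.

| Task | In [9] | Here |
|---|---|---|
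| Find one good mixture | Truncate $f$, tie the bandwidth to the truncation radius, and bound the mixture below on two regions using B6 and a differential inequality | Add one fixed component and apply (3) |
| Perturb the mixing distribution | Split the sample space, construct a kernel envelope, prove equicontinuity and decay, and apply Arzelà–Ascoli | The Lemma |
| Perturb the bandwidth (Type II) | A further lemma with its own envelopes | Not needed, since each small $h$ is treated separately |

Adding a small fixed component is the familiar "defensive mixture" device [4], which Nguyen [5] also uses for Gaussian approximation. Weak convergence is combined with dominated convergence in [3]. The Baire step is modelled on the classical proof of the uniform boundedness principle; see [6]. I have not seen it used for KL support.

The versions in [9] and [3] both rely on a local envelope for $f$, as in B6, and on a kernel envelope of the form
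$$E\sup_{|y-a|<\delta}\log^+\frac1{\chi((X-y)/h)}<\infty.\tag{4}$$
Inequality (3) removes the first envelope and the Lemma removes the second. Neither has to be assumed, constructed or estimated.

Avoiding (4) also matters for proving the theorem at full strength. The natural reading of B2 is monotonicity along rays. Monotonicity in $|x|$ would force symmetric tails and exclude the skew-normal example of [9]. Under the ray reading, B1–B9 do not imply (4).

**Example.** Let $d=2$, let $f$ be standard normal, and use polar coordinates $(\rho,\varphi)$. Let $s$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Choose smooth functions $b_j\ge0$ on the circle with $b_j(0)=1$ and $\int b_j\le2^{-j}e^{-j^3}$. Let $\chi\propto e^{-\psi}$, where
$$\psi=\rho^2+\sum_{j\ge1}e^{j^3}s(\rho-j)\,b_j(\varphi).$$
The sum is locally finite and vanishes near $0$. Also $\psi\ge\rho^2$ and $\partial_\rho\psi\ge2\rho$. So B1–B3 and B9 hold, and the normal density satisfies B4–B6. The polar angles of $(X-a)/h$ and of $2X|X|^\eta$ have bounded densities. The sum therefore has finite expectation at these points, which gives B7.

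Now fix $a,h,\delta$, and let $e_1=(1,0)$. The event $|X-a-h(j+1)e_1|<\delta$ has probability at least $e^{-Cj^2}$, with $C$ independent of $j$. On this event,
$$\sup_{|y-a|<\delta}\psi\big((X-y)/h\big)\ge\psi\big((j+1)e_1\big)\ge e^{j^3}.$$
Letting $j\to\infty$ shows that (4) fails for every $a,h,\delta$. Theorem A still applies.

## 4. Two consequences

### The normal kernel

For the normal kernel, hypothesis (H) cannot be weakened.

**Corollary 1.** *Let $\chi$ be standard normal and let $f$ be any density on $\mathbb R^d$. The following are equivalent.*

1. *$E\log^+f(X)<\infty$ and $E|X|^2<\infty$.*
2. *Condition (H) holds.*
3. *Every Type I prior has the KL property at $f$.*
4. *The infimum of $D(f\|g)$ over finite Gaussian mixtures $g$ is zero.*

*Proof.* Statement 1 implies 2 because $-\log\chi_{a,h}$ is quadratic, and 2 implies 3 by Theorem A. To get 4 from 3, take a prior that charges each point of a countable weakly dense set of finitely supported measures, and nothing else.

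Finally, suppose $L(g)<\infty$ for a finite Gaussian mixture $g$. Since $g$ is bounded, $E\log^+f(X)<\infty$. For $s>0$,
$$s|X|^2=\log\frac{f(X)}{g(X)}+\log\frac{g(X)e^{s|X|^2}}{f(X)}\le\ell(g)+\frac{g(X)e^{s|X|^2}}{f(X)}.$$
The right side has expectation at most $L(g)+\int g(x)e^{s|x|^2}dx$, which is finite for small $s$. So 4 implies 1. ∎

The necessity of the second moment is due to Nguyen [5, Theorem 3.4]. The implication from 1 to 4 removes the continuity and positivity assumptions of [5, Theorem 4.2].

### Other kernels

**Corollary 2.** *Suppose $E\log^+f(X)<\infty$, and mix both parameters of the kernel under a prior with full support. The KL property holds under the condition shown. In the last four rows, $f$ is a density on $(0,\infty)$.*

| Kernel | Function of $X$ required to be integrable |
|---|---|
| normal, or skew-normal with fixed skewness | $\lvert X\rvert^2$ |
| double exponential or logistic | $\lvert X\rvert$ |
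| $t$ with fixed degrees of freedom | $\log(1+\lvert X\rvert)$ |
| lognormal | $(\log X)^2$ |
| Weibull | $X^s+\lvert\log X\rvert$ for some $s>0$ |
| gamma | $X+\lvert\log X\rvert$ |
| inverse gamma | $X^{-1}+\lvert\log X\rvert$ |

*Proof.* Let $G$ be the listed function. The formula for each kernel gives $|\log k_\theta|\le C_\theta(1+G)$. For the Weibull kernel we use this on the open set where the shape parameter is less than $s$. Hence $D(f\|k_\theta)<\infty$ for these parameters, and the first three rows follow from Theorem A.

Each of the last four families is closed under scaling and contains the laws of variables $Z_j$ with $Z_j\to1$ in probability. Take $Z_j$ independent of $X$. Then the density of $XZ_j$ is a mixture of the kernel. By continuity of translation in $L^1$, the law of $\log X+\log Z_j$ converges in total variation to that of $\log X$. So the density of $XZ_j$ converges to $f$ in $L^1$, and Theorem B applies. ∎

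For the gamma kernel, this argument replaces the whole appendix of [9]. Theorem 14 there assumes $E\max(X^{2+\eta},X^{-2-\eta})<\infty$, together with continuity, boundedness, positivity and an envelope condition on $f$.
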